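# Kramers Scaling at All Noise Intensities and the Limit of Adiabatic Reduction in Deeply Quiescent Excitable Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the 3D Sherman–Rinzel–Keizer (SRK) model with Feller noise, Wu recently proposed that the resonant noise variance is linear in the slow conductance, and that this scaling fails once strong noise destroys the adiabatic approximation. We determine the escape law of the full model at large conductance, without eliminating any variable. We prove upper and lower bounds on the mean escape time whose exponents agree asymptotically, uniformly over all noise intensities and timescale ratios $\varepsilon\le1$. The barrier is the sum of an adiabatic term, logarithmic in the conductance, and a nonadiabatic term, linear in it. Timescale matching then yields an affine law for the resonant variance. Its intercept is the Feller boundary threshold, and its slope is given by a deterministic control problem. The law persists at arbitrarily strong noise. The adiabatic barrier ceases to be accurate at a conductance that we identify and that does not depend on the noise.

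**A strongly inhibited cell can fire only if almost all of its inhibitory channels close and then stay closed while the membrane charges. Adiabatic theory accounts for the first event but not for the second. We compute the exponential cost of both. The second eventually dominates, and it makes the noise variance needed to restore firing proportional to the inhibitory conductance.**

## I. Introduction

Noise can produce nearly regular firing in an excitable system that would otherwise rest. This effect is known as coherence resonance [1,2]. A common way to locate it is to equate a Kramers escape time with a deterministic timescale of the system.

Wu [3] applied this approach to the SRK model of the pancreatic $\beta$-cell [4], with Feller noise of intensity $\sigma$ on the slow gate. Eliminating the fast variables and assuming a barrier linear in the slow conductance $g_S$ gave

$$\sigma_{\rm opt}^2\approx\frac{2(kg_S+\text{const})}{\ln(T_{\rm det}/\tau_0)}. \tag{1}$$

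A centroid fit to simulations supported Eq. (1) for $3.9\le g_S\le4.25$ nS. The departure at larger $g_S$ was attributed to adiabatic breakdown, with the heuristic criterion $\sigma^2\tau_n\sim1$. The escape law at greater depth was not determined.

The closest analytical results cover other regimes. Weak noise near a singular Hopf point is treated in Refs. [5,6], and weak noise on the slow variable at a fold in Ref. [7]. Concentration near a slow manifold [8] has been extended to slow-variable noise [9], for bounded slow times and sufficiently weak, nondegenerate noise. First-passage moments of the one-dimensional Jacobi diffusion are known [10], but that process has no fast variables. In a deeply quiescent cell, escape takes place next to the boundary where the noise degenerates, and the noise need not be weak.

We solve this problem to leading exponential order. Let $g$ be the dimensionless conductance, $\varepsilon=\tau_n/\tau_z$ and $b_0=z_\infty(V_K)$. The Kramers exponent is $\Phi/(\sigma^2\tau_z)$, where

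$$\Phi=2b_0\ln g+K\varepsilon g \tag{2}$$

and $K>0$ is defined in Eq. (7). This establishes a law of the form (1), with all its constants identified, and replaces the breakdown criterion by $K\varepsilon g\sim2b_0\ln g$. As in the derivation of Eq. (1), the resonant noise is defined throughout by timescale matching.

Section II introduces the model and derives the estimates. Section III proves the escape law and its consequences. Section IV discusses their scope, and Section V concludes.

## II. Model and Methods

### A. The Rescaled 3D SRK Model

Put $v=V-V_K$ in mV, $g=g_S\tau_n/C_m$ and $s^2=\sigma^2\tau_z$, and measure $t$ in units of $\tau_z$. The Itô system of Ref. [3] becomes

$$
\begin{aligned}
\varepsilon\,dv&=[f(v,n)-gzv]\,dt,\qquad \varepsilon\,dn=[n_\infty(v)-n]\,dt,\\
dz&=[b(v)-z]\,dt+s\sqrt{z(1-z)}\,dW,
\end{aligned}\tag{3}
$$

where

$$f=\frac{3.6\,(100-v)}{1+e^{(55-v)/12}}-10nv,\qquad n_\infty=\frac1{1+e^{(59-v)/5.6}},\qquad b=\frac1{1+e^{(30-v)/10}}.$$

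Thus $b(v)\ge b_0=(1+e^3)^{-1}$ for $v\ge0$. Reference [3] uses $\varepsilon=10^{-3}$, and we allow any $\varepsilon\in(0,1]$. The Yamada–Watanabe argument [11] gives a unique strong Markov solution in $[0,100]\times[0,1]^2$.

The burst threshold $-35$ mV corresponds to $\theta=40$. The escape time is $T=\inf\{t:v_t=\theta\}$. With $n_0=n_\infty(0)$, the rectangle

$$\mathcal R=[0,\theta]\times[n_0,n_\infty(\theta)]$$

can be left only through $v=\theta$. On $\mathcal R$, the first term of $f$ is at least

$$\frac{216\,e^{(v-55)/12}}{1+e^{-5/4}}\ge1.7\,e^{v/12},$$

while $10nv\le v/3\le1.5\,e^{v/12}$. Hence $0<f_-\le f\le f_+$ on $\mathcal R$, for fixed constants $f_\pm$.

We call a state *resting* if $(v,n)\in\mathcal R$, $v\le f_+/(b_0g)$ and $z\ge b_0$. Every subthreshold deterministic equilibrium is resting.

We use the notation

$$\mu=\varepsilon g,\qquad \alpha=\frac{2b_0}{s^2},\qquad \beta=\frac{\mu}{s^2},\qquad \ell=\max(\varepsilon,1/g),\qquad B=\frac{\Phi}{s^2}=\alpha\ln g+K\beta.$$

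Primes denote derivatives in the fast time $u=t/\varepsilon$. With $w=gz$, the fast equations are

$$v'=f(v,n)-wv,\qquad n'=n_\infty(v)-n. \tag{4}$$

The variable $\zeta=z/\varepsilon=w/\mu$ satisfies

$$d\zeta=(b-z)\,du+dN,\qquad d\langle N\rangle=\beta^{-1}w(1-z)\,du, \tag{5}$$

where $N$ is a martingale. Since $v'\ge0$ when the threshold is first reached from below,

$$w_T\le f_+/\theta. \tag{6}$$

Constants $C$ may change from line to line. They may depend on an accuracy parameter $\eta\in(0,1)$, but never on $g$, $\varepsilon$, $s$ or the initial state. "Large $g$" means $g\ge g_\eta$, with $g_\eta$ depending only on $\eta$.

### B. The Nonadiabatic Barrier Constant

Regard $w$ in Eq. (4) as a control. Call it admissible if it is measurable and takes values in a compact subset of $(0,\infty)$. Define

$$K=\inf J,\qquad J=\int\frac{b(v)^2}{2w}\,du, \tag{7}$$

where the infimum is over admissible paths that start at $(0,n_0)$ and stop on reaching $v=\theta$.

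Formally, $\beta J$ is the cost of cancelling the drift in Eq. (5). Actions of this type are known for squared Bessel processes [12]. We need bounds uniform in $s$, so we prove them directly.

The constant control $w_*=f_-/(2\theta)$ will be useful: on $\mathcal R$, any $w\le w_*$ gives $v'\ge f_-/2$.

**Lemma 1.** *(a) The constant $K$ satisfies*

$$\int_0^\theta\frac{2v\,b(v)^2}{f(v,n_0)^2}\,dv\le K\le\int_0^\theta\frac{2v\,b(v)^2}{f(v,n_\infty(v))^2}\,dv. \tag{8}$$

*(b) There is a fixed $C_0$ such that, for small $\delta$, every admissible path in $\mathcal R$ from $0<v(0)\le\delta$ to $v=\theta$ has $J\ge K-C_0\delta$.*

*Proof.* (a) From $v'\le f(v,n_0)-wv$ we get $4wvv'\le f(v,n_0)^2$. Multiplying by $b^2/[2wf(v,n_0)^2]$ and integrating gives the lower bound.

For the upper bound, use $w_*$ until $v=\delta$, and then impose $v'=f(v,n_\infty(v))/2$. Along this increasing path $n\le n_\infty(v)$, so the required control is at least $f(v,n_\infty(v))/(2v)$. Integrate and let $\delta\to0$.

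(b) We may assume $J\le K$ and $\delta<w_*$. The control $w_*$ leads from $(0,n_0)$ to the voltage $v(0)$ with duration and cost $O(\delta)$. On arrival, the gate is at most $n_0+O(\delta^2)\le n(0)+O(\delta^2)$.

Now follow the given voltage curve with the slower clock $d\tilde u=(1+\delta\chi)\,du$, where $\chi=\mathbf 1_{\{w<\delta\}}$. Let $\tilde n$ be the resulting gate, as a function of $u$. We have

$$\int\chi\,du\le 2\delta K/b_0^2,\qquad (\tilde n-n)'\le-(\tilde n-n)+\delta\chi,$$

so $\tilde n-n\le C\delta^2$. The control that produces the new path is

$$\tilde w=w-10(\tilde n-n)+\frac{\delta\chi}{1+\delta\chi}\,\frac{v'}{v}.$$

Where $\chi=1$, we have $v'/v\ge w_*$, so $\tilde w\ge w$ for small $\delta$. Where $\chi=0$, we have $\tilde w\ge(1-C\delta)w$. The new path is therefore admissible, and $K\le C\delta+(1+C\delta)J$. ∎

### C. Probability of Early Escape

The first estimate uses the standard Riccati transform for square-root diffusions [13].

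**Lemma 2.** *If $z_0\ge b_0$, then $\mathbb E e^{-\lambda z_t}\le(1+s^2\lambda/2)^{-\alpha}$ for all $\lambda>0$ and $t\ge0$.*

*Proof.* Solve $d\lambda_r/dr=\lambda_r+s^2\lambda_r^2/2$ backward from $\lambda_t=\lambda$. Since $b\ge b_0$, Itô's formula shows that $\exp(-\lambda_rz_r+b_0\int_0^r\lambda_y\,dy)$ is a supermartingale. Moreover,

$$b_0\int_0^t\lambda_r\,dr=\alpha\ln\frac{1+s^2\lambda/2}{1+s^2\lambda_0/2},\qquad \alpha\ln(1+s^2\lambda_0/2)\le b_0\lambda_0\le z_0\lambda_0.$$

Combining these facts proves the claim. ∎

At strong noise, $w$ is too irregular to compare with a smooth control. We test it instead against finitely many deterministic functions $q$, through

$$S(q)=\int_0^U\left[q\,b(v)-\tfrac12q^2w\right]du.$$

**Lemma 3.** *Given $\eta$, there are $\delta\in(0,\theta/(1+f_+))$, constants $u_1,a$, and a finite set $\mathcal Q\subset C^1[0,u_1]$ of functions with $q(0)>0$, such that the following holds.*

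*Let $w\ge0$ be continuous. Let $(v,n)$ solve Eq. (4) in $\mathcal R$ on $[0,U]$, with $v\ge\delta$ and $v(0)\le(1+f_+)\delta$. Suppose that either (i) $U=u_1$, or (ii) $U<u_1$ and $v(U)=\theta$.*

*Then $\int_0^Uw\le a$, and some $q\in\mathcal Q$ has $S(q)\ge K-\eta$. In case (i), this $q$ also satisfies $q(U)=0$.*

*Proof.* Take $\delta$ small, with $C_0(1+f_+)\delta\le\eta/2$. Integrating $w=f/v-(\ln v)'$ gives

$$\int_0^Uw\le a:=f_+u_1/\delta+\ln(\theta/\delta).$$

In case (i), take $q=q_0(1-u/u_1)$ with $q_0=b_0\delta/(2f_+)$. Then $S(q)\ge q_0b_0u_1/4-\frac12q_0^2\ln(\theta/\delta)$. Fix $u_1$ so that this exceeds $K$.

In case (ii), set $w=0$ at negative times. For small $h$, define the admissible control

$$\bar w(u)=\sqrt h+\frac1h\int_{u-h}^uw.$$

Let $(\bar v,\bar n)$ be its solution from the same initial point, and let $\bar J$ be its cost on $[0,U]$. The integrals $A=\int_0^uw$ and $\bar A=\int_0^u\bar w$ are bounded by $a+u_1$ and satisfy

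$$-u_1\sqrt h\le A-\bar A\le h\bar w.$$

In particular, $\int_0^U|A-\bar A|\le C\sqrt h$. In the variable $y=e^Av$, Eq. (4) reads

$$y'=e^Af(e^{-A}y,n),\qquad n'=n_\infty(e^{-A}y)-n.$$

The barred variables obey the same equations, so Gronwall's inequality gives $|y-\bar y|\le C\sqrt h$. Consequently,

$$|v-\bar v|\le C(\sqrt h+h\bar w),\qquad \bar v(U)\ge\theta-C\sqrt h. \tag{9}$$

Stop the barred path at $\theta$, or complete it using $w_*$. Lemma 1(b) then gives $\bar J\ge K-\eta/2-C\sqrt h$.

Set $\bar q=b(\bar v)/\bar w$ on $[0,U]$ and $\bar q=0$ afterward. Then $\bar q\le h^{-1/2}$ and $\int\bar q\le2\bar J/b_0$. Define

$$q(u)=\Big(\frac1h\int_u^{u+h}\bar q^{\,2}\Big)^{1/2}.$$

Fubini's theorem gives $\int_0^Uq^2w\le\int_0^U\bar q^{\,2}\bar w=2\bar J$.

Because $v'\le f_+$ and $b$ is increasing and Lipschitz, $b(v(u))\ge b(v(r))-Ch$ for $r-h\le u\le r$. Jensen's inequality, Fubini's theorem and Eq. (9) now give

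$$\int_0^Uq\,b(v)\ge\int_0^U\bar q\,[b(v)-Ch]-\sqrt h\ge2\bar J-C\sqrt h\,(1+\bar J).$$

The term $-\sqrt h$ accounts for the initial interval $[0,h]$. Hence $S(q)\ge K-3\eta/4$ for a small $h$ that does not depend on the path.

All the functions $q^2$ obtained in this way are bounded by $h^{-1}$ and have Lipschitz constant at most $h^{-2}$. By the Arzelà–Ascoli theorem, finitely many positive $C^1$ functions approximate all the $q$ uniformly to any given accuracy. Since $\int w\le a$, a fine enough approximation changes $S$ by at most $\eta/4$. ∎

**Proposition 4.** *For large $g$, every resting initial state and all $t\ge0$,*

$$\mathbb P(T\le t)\le C(1+t/\ell)\,e^{-(1-\eta)B}. \tag{10}$$

*Proof.* First let $\mu\ge1$, so that $\ell=\varepsilon$. Take $g$ large enough that $v_0<\delta$.

On $\{T\le t\}$, consider the last fast time before escape at which $v=\delta$. Let $j$ be the first multiple of $\delta$ at or after that time. Then $v(j)\le(1+f_+)\delta$, and Lemma 3 applies to the path after $j$, with $U=\min(T/\varepsilon-j,u_1)$.

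Thus $\{T\le t\}$ is covered by at most $C(1+t/\varepsilon)$ events $E_{j,q}$, indexed by *deterministic* grid times $j$ and by $q\in\mathcal Q$. Here $E_{j,q}$ is the event that $j<T/\varepsilon$ and that the conclusions of Lemma 3 hold after $j$ with this $q$.

Fix $j$ and $q$, and shift $j$ to time zero. The exponential martingale

$$\mathcal E=\exp\Big(-\beta\int q\,dN-\frac\beta2\int q^2w(1-z)\,du\Big)$$

has conditional mean at most one at the stopping time $U$. Integrating Eq. (5) by parts gives

$$\beta^{-1}\ln\mathcal E_U\ge S(q)+q(0)\zeta(0)-q(U)\zeta(U)+\int_0^U(q'-\varepsilon q)\zeta\,du.$$

On $E_{j,q}$, the last two terms are at least $-C/\mu$, by Lemma 3 and Eq. (6). Markov's inequality and Lemma 2 therefore yield

$$\mathbb P(E_{j,q})\le e^{-(K-\eta)\beta+C/s^2}\,\mathbb E e^{-q(0)gz_{\varepsilon j}/s^2}\le e^{-B+\eta\beta+C/s^2}.$$

Now $\beta\le B/K$, and $C/s^2\le\eta B$ for large $g$. Summing over the events and renaming $\eta$ proves Eq. (10).

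Next let $\mu<1$, so that $\ell=1/g$. Put $\lambda=g/s^2$. For $g\ge2$, the slow-time drift of $e^{-\lambda z}$ is at most

$$(1+g/2)\,\lambda z\,e^{-\lambda z}\le g\,e^{-\lambda z/2}.$$

Stopping at $T\wedge t$ and using Eq. (6) and Lemma 2, we obtain

$$e^{-f_+/(\theta s^2)}\,\mathbb P(T\le t)\le(1+gt)(g/4)^{-\alpha}.$$

Since $K\beta\le K/s^2$, Eq. (10) again follows for large $g$. ∎

### D. Returns to the Feller Boundary and Escape Attempts

For the opposite bound, we divide the motion into returns and attempts, as in classical exit problems [14]. Choose $M\ge1$ so large that

$$b(\theta e^{-M}+f_+/M)\le(1+\eta)b_0,$$

and put $p=(1+2\eta)\alpha$.

**Lemma 5.** *Let $\rho$ be the first time at which $w\le M$ or $v=\theta$. For large $g$ and every initial state in $\mathcal R\times[0,1]$,*

$$\mathbb E\rho\le C\min\left\{g^p(z_0+\varepsilon),\ 1+g^{(1+\eta)p-1}\right\}.$$

*Proof.* Before $\rho$ we have $v'\le f_+-Mv$. Hence $b(v_t)\le(1+\eta)b_0$ for $\varepsilon\le t\le\rho$. Put $b_2=(1+2\eta)b_0<1/2$ and

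$$H(z)=\frac1{\eta b_0}\int_{M/g}^zy^{-p}\,dy.$$

On that time interval, the drift of $H(z)$ is

$$\frac{z^{-p}}{\eta b_0}\,[b(v)-z-b_2(1-z)]\le-1. \tag{11}$$

Therefore $\mathbb E\rho\le\varepsilon+\mathbb E[H(z_\varepsilon);\rho>\varepsilon]$. The first bound follows from $H(z)\le Cg^pz$ and $\mathbb Ez_\varepsilon\le z_0+\varepsilon$.

For the second bound, use $H\le H(1)$. If $(1+\eta/2)p\le1$, then $H(1)\le C$. Otherwise $(1+\eta)p-1$ is positive and bounded away from zero, and we integrate the larger function $y^{-(1+\eta)p}$. ∎

**Lemma 6.** *For large $g$ and every initial state in $\mathcal R\times[0,M/g]$,*

$$\mathbb P(T\le C\ell)\ge C^{-1}e^{-(K+2\eta)\beta-C/s^2}.$$

*Proof.* Let $\tau$ be the first time at which $z=1/4$. Given a deterministic $q>0$, use Girsanov's theorem to add the slow-time drift $-qgz(1-z)$ until $\tau$ or a fixed horizon, whichever comes first. The new law $\mathbb Q$ has relative entropy

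$$I=\frac\beta2\,\mathbb E_{\mathbb Q}\int q^2w(1-z)\,du.$$

For any event $E$ determined by that horizon, the entropy inequality gives

$$\mathbb P(E)\ge\exp\left[-\frac{I+\ln2}{\mathbb Q(E)}\right]. \tag{12}$$

*Step 1: a rough bound for all parameters.* Take $qg=k:=R(g+s^2)$, where $R$ is a large constant. Use the horizon $t_1=\ell+\varepsilon u_2$, with $u_2=2\theta/f_-$.

Before $\tau$, the drift of $z$ under $\mathbb Q$ is at most $1-kz/2$. Thus

$$\mathbb E_{\mathbb Q}\int_0^{t_1\wedge\tau}z\,dt\le\frac{C\ell}k,\qquad \mathbb E_{\mathbb Q}[w_t;\,t<\tau]\le Me^{-R/2}+\frac2R\quad(\ell\le t\le t_1).$$

The drift of $z^2$ is at most $(2+s^2)z$. Hence $\mathbb Q(\tau\le t_1)\le16M^2/g^2+C/R$, with $C$ independent of $R$.

If $T>t_1$, then $v'\ge f_--\theta w$ forces $\int w\,du\ge1$ over the final fast interval of length $u_2$. By Markov's inequality, $\mathbb Q(T\le t_1)\ge1/2$ for large $R$ and $g$. Also $I\le Ck\ell/s^2$. Equation (12) gives

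$$\mathbb P(T\le t_1)\ge\exp\left[-C\left(1+\max(\beta,s^{-2})\right)\right].$$

Since $\beta=\mu/s^2$, this proves the lemma whenever $\mu$ or $\beta$ is below a fixed constant. It remains to treat the case in which both are large.

*Step 2: choice of the drift.* Consider the system

$$v'=f(v,n)-v\,b(v)/q(u),\qquad n'=n_\infty(v)-n. \tag{13}$$

We claim that there are $u_3,\kappa>0$ and a positive $q\in C^1[0,u_3]$ such that every solution starting in $\mathcal R$ satisfies

$$v(u_3)\ge\theta+\kappa,\qquad \tfrac12\int_0^{u_3}q\,b(v)\,du\le K+\eta. \tag{14}$$

Take a nearly optimal path in Eq. (7). Prolong it briefly with $w_*$, so that it ends above $\theta$ with $J<K+\eta/2$. It solves Eq. (13) with $q=b(v)/w$, and then $\frac12\int qb=J$.

Precede this $q$ by an interval of length $u_0$ on which it equals a constant $q_0$. Choose $u_0$ large and then $q_0$ small. This brings all of $\mathcal R$ arbitrarily close to $(0,n_0)$, at cost at most $q_0u_0/2$.

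Finally, smooth $q$ while keeping it between positive constants. Solutions depend continuously on the initial point and on $q$ in $L^1$, so Eq. (14) follows.

*Step 3: the sharp constant.* Use this $q$, and let $\mu,\beta\to\infty$. All limits below are uniform in $\varepsilon$ and the initial state. Stop the processes at $\tau$ or at fast time $u_3$, whichever comes first. Under $\mathbb Q$,

$$d\zeta=[b-z-qw(1-z)]\,du+d\tilde N,\qquad d\langle\tilde N\rangle\le\beta^{-1}w\,du. \tag{15}$$

Since $\zeta_0\le M/\mu$, taking expectations gives $\mathbb E_{\mathbb Q}\int w\,du\le C$. Itô's formula then gives, at every stopping time,

$$\mathbb E_{\mathbb Q}\zeta^2\le\zeta_0^2+C(\mu^{-1}+\beta^{-1}).$$

Thus $\sup\zeta\to0$ in probability. Because $z\le\zeta$, we also have $\mathbb Q(\tau\le\varepsilon u_3)\to0$.

Divide Eq. (15) by $q$ and integrate by parts:

$$D(u):=\int_0^u\Big(w-\frac bq\Big)=-\Big[\frac\zeta q\Big]_0^u+\int_0^u\Big[\zeta\Big(\frac1q\Big)'+wz-\frac zq\Big]+\int_0^u\frac{d\tilde N}q.$$

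Each term on the right tends uniformly to zero in probability. The variable $y=e^Dv$ obeys

$$y'=e^Df(e^{-D}y,n)-y\,b(e^{-D}y)/q.$$

By Gronwall's inequality, $(v,n)$ converges uniformly in probability to the solution of Eq. (13). Hence $\mathbb Q(T\le\varepsilon u_3)\to1$.

Multiplying Eq. (15) by $q$ instead, and using Eq. (14), gives

$$\frac{2I}\beta\le\mathbb E_{\mathbb Q}\int q\,b(v)\,du+\frac C\mu\le2(K+\eta)+o(1).$$

Equation (12) now yields $\mathbb P(T\le\varepsilon u_3)\ge e^{-(K+2\eta)\beta}$ for large $\mu$ and $\beta$. ∎

## III. Results

### A. A Kramers Law Uniform in the Noise

**Theorem 7.** *For every $\eta\in(0,1)$, there are $g_\eta$ and $C$ such that*

$$\boxed{\;C^{-1}\left(1+\ell\,e^{(1-\eta)\Phi/s^2}\right)\le\mathbb ET\le C\left(1+\ell\,e^{(1+\eta)\Phi/s^2}\right)\;} \tag{16}$$

*for all $g\ge g_\eta$, all $\varepsilon\in(0,1]$, all $s>0$ and every resting initial state. Here $\Phi=2b_0\ln g+K\varepsilon g$ and $\ell=\max(\varepsilon,1/g)$.*

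*Proof.* For the upper bound, first wait until the time $\rho$ of Lemma 5. Then repeat the following cycle until escape: make an attempt as in Lemma 6 and, if it fails, wait for the next return.

At the end of an attempt, $z$ has conditional mean at most $M/g+C\ell\le C\ell$. By Lemma 5, each cycle has conditional mean duration at most $C\ell g^p$. By Lemma 6 and the strong Markov property, the mean number of cycles is at most $Ce^{(K+2\eta)\beta+C/s^2}$. Therefore

$$\mathbb ET\le C\left(1+g^{(1+\eta)p-1}\right)+C\ell\,g^p\,e^{(K+2\eta)\beta+C/s^2}.$$

Use $1/g\le\ell$, absorb $C/s^2$ into $\eta B$ for large $g$, and rename $\eta$.

For the lower bound, the drift of $z$ is at least $-1$. Equation (6) then gives $\mathbb ET\ge z_0-\mathbb Ez_T\ge b_0/2$ for large $g$.

Let $C$ be the constant in Eq. (10). If $e^{(1-\eta)B}\ge4C$, then $\mathbb P(T\le t)\le1/2$ at $t=\ell e^{(1-\eta)B}/(4C)$, so $\mathbb ET\ge t/2$. Otherwise $\ell e^{(1-\eta)B}\le4C$, and the bound $b_0/2$ suffices. ∎

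At fixed $\varepsilon$, including the value $10^{-3}$ of Ref. [3], the theorem gives a linear barrier:

$$\ln\mathbb ET\sim\frac{K\varepsilon g}{s^2}\qquad\text{as }g\to\infty\text{ and }g/s^2\to\infty. \tag{17}$$

In this limit the noise may vanish, stay fixed or diverge.

### B. Affine Scaling of the Resonant Noise

Given a matching time $T_{\rm det}$, in units of $\tau_z$, define

$$s_{\rm m}^2=\frac{2b_0\ln g+K\varepsilon g}{\ln(T_{\rm det}/\ell)},\qquad s_*^2=2b_0+\frac{K\varepsilon g}{\ln(1/\varepsilon)}. \tag{18}$$

**Corollary 8.** *(a) Given $\eta$, let $g$ and $T_{\rm det}$ exceed constants depending only on $\eta$. Then $\mathbb ET>T_{\rm det}$ for $s^2\le(1-\eta)s_{\rm m}^2$, and $\mathbb ET<T_{\rm det}$ for $s^2\ge(1+\eta)s_{\rm m}^2$.*

*(b) Let $g\to\infty$ and $\varepsilon\to0$, at any relative rate. If $s^2\le(1-\eta)s_*^2$, then $T\to\infty$ in probability. If $s^2\ge(1+\eta)s_*^2$, then $\mathbb ET$ stays bounded.*

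*Proof.* (a) Apply Theorem 7 with accuracy $\eta/2$, and put $L=\ln(T_{\rm det}/\ell)\ge\ln T_{\rm det}$. For some $c=c(\eta)>0$, the two cases give, respectively,

$$\mathbb ET\ge C^{-1}T_{\rm det}e^{cL},\qquad \mathbb ET\le C+CT_{\rm det}e^{-cL}.$$

Both claims follow for large $T_{\rm det}$.

(b) Put $\Lambda=\ln(1/\ell)$, which tends to infinity. We have $\ln g=\Lambda+\ln_+\mu$, and $\ln_+\mu=o(\Lambda+\mu)$ uniformly in $\mu$. Hence $\Phi/\Lambda\sim2b_0+K\mu/\Lambda$.

If $\mu\ge1$, then $\Lambda=\ln(1/\varepsilon)$. If $\mu<1$, both $\mu/\Lambda$ and $\mu/\ln(1/\varepsilon)$ tend to zero. In either case $\Phi/\Lambda\sim s_*^2$. Now apply Eqs. (10) and (16) with accuracy $\eta/2$. ∎

Part (a) is a rigorous form of Eq. (1), with effective attempt time $\tau_0=\ell\tau_z$. In physical units, the threshold in part (b) is

$$\sigma_*^2=\frac{2z_\infty(V_K)}{\tau_z}+\frac{K\tau_n^2}{C_m\tau_z^2\ln(\tau_z/\tau_n)}\,g_S. \tag{19}$$

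The intercept is the variance above which $z=0$ becomes accessible in Feller's classification [15], when the voltage is held at $V_K$.

Part (b) also constrains numerical estimates of the optimum. Consider a fixed number of records of fixed slow-time length, each started at rest. With probability tending to one, none of those taken below $(1-\eta)\sigma_*^2$ contains a burst. Any minimizer or centroid of the measured coherence curve then lies above that level.

### C. Location of the Adiabatic Breakdown

The reduction in Ref. [3] replaces $v$ by its value $v_{ss}(gz)$ on the lower branch. That branch ends at a fold $z=w_f/g$, where $w_f>0$ does not depend on $g$. If $z_r$ is the rest point, the exponent of the reduced stationary density gives the barrier

$$\Phi_{\rm ad}=\int_{w_f/g}^{z_r}\frac{2[b(v_{ss}(gz))-z]}{z(1-z)}\,dz=2b_0\ln g+O(1).$$

The last equality follows from $v_{ss}(w)\le f_+/w$ and $z_r\to b_0$.

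By Theorem 7, $s^2\ln(\mathbb ET/\ell)\sim\Phi$ whenever $g\to\infty$ and $\mathbb ET\to\infty$. The true and adiabatic barriers therefore have the ratio

$$\frac{\Phi}{\Phi_{\rm ad}}\sim1+\frac{K\varepsilon g}{2b_0\ln g}.$$

They agree asymptotically if and only if $\varepsilon g/\ln g\to0$. As $\varepsilon\to0$, the two contributions to $\Phi$ are equal at

$$g_\times\sim\frac{2b_0}{K}\,\frac{\ln(1/\varepsilon)}{\varepsilon}. \tag{20}$$

This boundary does not involve the noise. At $g_\times$, Eq. (18) gives $\sigma_*^2\tau_n\sim4b_0\varepsilon$, so the adiabatic barrier fails while $\sigma^2\tau_n$ is still small. Conversely, Eq. (17) holds when $1\ll\sigma^2\tau_n\ll g$. The condition $\sigma^2\tau_n\gtrsim1$ is thus neither necessary for the adiabatic barrier to fail nor sufficient for Kramers scaling to fail.

### D. A Fully Synchronized Pair

Consider two identical cells with independent noises, idealized as sharing $v$ and $n$ through an infinitely strong gap junction. Their common voltage is driven by $z=(z_1+z_2)/2$.

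**Corollary 9.** *Theorem 7 and Corollary 8 hold for this pair with $s^2$ replaced by $s^2/2$. Its threshold variance is therefore $2\sigma_*^2$.*

*Proof.* The mean gate has drift $b(v)-z$. Its quadratic variation rate is $(s^2/2)\,z(1-\hat z)$, where

$$\hat z=\frac{z_1^2+z_2^2}{z_1+z_2}\in[z,2z],$$

with $\hat z=0$ when $z=0$. Replace the factor $1-z$ by $1-\hat z$ throughout Section II.

Section II.C uses only that this factor is at most one. Equation (11) remains valid because $2b_2<1$. Lemma 6 uses only that, for $z\le1/4$, the factor lies in $[1/2,1]$ and equals $1-O(z)$. The cycle argument applies to the strong Markov process $(v,n,z_1,z_2)$. ∎

## IV. Discussion

The two terms of the barrier describe two stages of escape. The gate must first fall to order $1/g$, which contributes the factor $g^{-\alpha}$. It must then remain there while the membrane charges, although its noise variance has been reduced by a factor of order $g$. This contributes $e^{-K\beta}$. Adiabatic elimination sets the charging time to zero and so loses the linear term.

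The bounds (8) are close for the SRK parameters. A five-point Simpson evaluation by hand gives about $0.48$ and $0.57$. No proof above depends on these values.

The results have three limitations.

1. They are asymptotic in $g$, and we have not computed $g_\eta$. For $\varepsilon=10^{-3}$, the crossover lies near $10^3$ nS, far above the range simulated in Ref. [3]. We therefore do not explain the bend observed near $4.25$ nS. The optimum reported there at $4.0$ nS has $\sigma^2\tau_n$ of order $10^{-7}$, so it is also far from the proposed strong-noise boundary.
2. We locate the noise selected by timescale matching. We do not prove that the coefficient of variation is minimal there, since that also depends on the active phase and the burst detector.
3. Corollary 9 does not cover finite coupling.

## V. Conclusion

At large conductance, the full stochastic SRK model obeys a Kramers law with barrier $2b_0\ln g+K\varepsilon g$, uniformly in the noise intensity and the timescale ratio. The resulting threshold for noise-induced firing is the affine function (19). Its linear part is nonadiabatic in origin and survives arbitrarily strong noise, while the adiabatic barrier loses accuracy at the depth (20).
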